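\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mr}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\Large\textbf{Non-arithmetic hyperbolic orbifolds from ball quotients,\\ by bending and folding}}
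\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Gaay Fortman showed that the real loci of an arithmetic ball quotient can be glued to a complete real hyperbolic orbifold, and that over the Eisenstein integers this gives a non-arithmetic lattice in $\PO(n,1)$ for each $n\geq2$. We give short proofs of both theorems, using no moduli spaces and no reduction to dimension two. The gluing bends along walls by a root of unity. Changing the sign of this root of unity turns bending into folding, and folding shortens a closed geodesic, which arithmeticity forbids. The same argument decides arithmeticity for every lattice that the construction produces when $n\geq 2$.
\end{abstract}

\section{Introduction}

Non-arithmetic lattices in $\PO(n,1)$ for all $n\geq2$ were first obtained by Gromov and Piatetski-Shapiro \cite{GP88}, who glued pieces of arithmetic manifolds. Allcock, Carlson and Toledo met a similar gluing in moduli spaces of real varieties \cite{ACT06,ACT10}. De Gaay Fortman \cite{GF23} turned their examples into a construction in every dimension. His two main results are that the construction yields lattices, and that an explicit sequence of these is non-arithmetic. The purpose of this paper is to prove both results in a simpler way.

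\subsection{Construction of the lattices}

Let $K\subset\CC$ be a CM field with maximal real subfield $F$. Let $\Lambda$ be a free $\OO_K$-module of rank $n+1\geq2$ with a hermitian form $h\colon\Lambda\times\Lambda\to\OO_K$. Assume that $h$ has signature $(n,1)$ on $V=\Lambda\otimes_{\OO_K}\CC$ and is positive definite at the other archimedean places. We call $\mr L=(K,\Lambda)$ a \emph{hyperbolic hermitian lattice}. The \emph{admissible} lattices of \cite{GF23} satisfy a further condition on the different of $K$, which we shall not need.

Let $m$ be the order of the group $\mu_K$ of roots of unity in $K$, and note that $m$ is even. The group $L=\Aut(\Lambda)/\mu_K$ acts on the space $X=\CC H^n$ of negative lines in $V$. A vector $r\in\Lambda$ with $h(r,r)=1$ defines a \emph{mirror} $H_r=\{x\in X\mid x\perp r\}$. This is the fixed locus of the reflection
\[
\phi_r(v)=v-(1-e^{2\pi i/m})\,h(v,r)\,r .
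\]
Write $\mr H$ for the union of the mirrors, and $G(x)\subset L$ for the group generated by the $\phi_r$ with $x\in H_r$.

An antilinear bijection $a$ of $\Lambda$ is \emph{anti-unitary} if $h(av,aw)=\overline{h(v,w)}$. Let $P\mr A$ be the set of anti-unitary involutions modulo $\mu_K$, and let $C\mr A\subset P\mr A$ represent its $L$-conjugacy classes. The fixed locus $X_\alpha\subset X$ of $\alpha\in P\mr A$ is a totally geodesic copy of $\RR H^n$, which we call a \emph{sheet}. We normalize the metric so that sheets have curvature $-1$, and put $L_\alpha=\Stab_L(X_\alpha)$. The \emph{attachment} is the topological space
\[
M(\mr L)=L\bs\Big(\coprod_{\alpha\in P\mr A}X_\alpha\Big)/\!\sim,
\qquad
(x,\alpha)\sim(y,\beta)\iff x=y\text{ and }\beta\in G(x)\alpha .
\]

The first result is \cite[Theorem 1.2]{GF23}.

\begin{theorem}\label{thm:uniformization}
Let $\mr L$ be a hyperbolic hermitian lattice of rank $n+1\geq2$.
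\begin{enumerate}
\item The space $M(\mr L)$ is canonically a real hyperbolic orbifold. The natural map
\[
\coprod_{\alpha\in C\mr A}L_\alpha\bs(X_\alpha-\mr H)\longrightarrow M(\mr L)
\]
is an open immersion of hyperbolic orbifolds, and its image has full measure.
\item Each connected component of $M(\mr L)$ is isomorphic to $\Gamma\bs\RR H^n$ for a discrete group $\Gamma\subset\PO(n,1)$.
\item The set $C\mr A$ is finite, and $\operatorname{vol}M(\mr L)=\sum_{\alpha\in C\mr A}\operatorname{vol}(L_\alpha\bs X_\alpha)$. This volume is finite, so that the groups $\Gamma$ are lattices, unless $n=1$ and some anti-unitary involution fixes a non-zero isotropic vector of $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exception for $n=1$ is not stated in \cite{GF23}, but it is necessary. In that case the volume is infinite, see Proposition \ref{prop:finite}. An example is $h=\diag(-1,1)$ over $\ZZ[\zeta_3]$, where $\zeta_3=e^{2\pi i/3}$.
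\end{remark}

\subsection{Arithmetic nature of the lattices}

For $\alpha\in P\mr A$, let $\Gamma(\mr L,\alpha)$ uniformize the component of $M(\mr L)$ that contains the image of $X_\alpha$. The group $\Gamma^n_{\rm eis}$ is the case $K=\QQ(\zeta_3)$, $h=\diag(-1,1,\dots,1)$ and $\alpha(v)=\bar v$. This involution preserves the mirror of $(0,1,0,\dots,0)$. Hence the second main result of \cite{GF23}, Theorem 1.6 there, is a special case of the following.

\begin{theorem}\label{thm:nonarithmetic}
Let $\mr L$ be a hyperbolic hermitian lattice of rank $n+1\geq3$, and let $\alpha\in P\mr A$. Then $\Gamma(\mr L,\alpha)$ is non-arithmetic if and only if $\alpha$ preserves a mirror. In particular, $\Gamma^n_{\rm eis}\subset\PO(n,1)$ is non-arithmetic for every $n\geq2$.
\end{theorem}

The theorem applies in the same way to the cyclotomic forms $\diag(-\lambda,1,\dots,1)$ of \cite[Theorem 1.8]{GF23}. It removes the two assumptions on the case $n=2$ that are made there, and that were verified for $\QQ(\zeta_5)$ in \cite{GF25}. It also settles \cite[Question 1.5]{GF23}, see Example \ref{ex:question}.

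\subsection{Relation to earlier work}

Our argument departs from \cite{GF23} at three points.

First, mirrors that meet are orthogonal. In \cite[Sections 11--12]{GF23} this is deduced from moduli of abelian varieties and the unique decomposition of polarized abelian varieties. For imaginary quadratic $K$ there is an elementary proof, see \cite[Lemma 7.29]{ACT02} and the last example of \cite{GF23}. We observe that it works in general if one applies it at every place.

Second, one needs orbifold charts. Ours are the unions of bent orthants of \cite{ACT10} and \cite[Section 5.3]{GF23}, and we follow these works in using a path metric to make them compatible. We find the local groups with a single equivariant power map, so that no types of points have to be distinguished.

The third and main change concerns non-arithmeticity. The proof in \cite[Sections 6--9]{GF23} classifies the involutions for $n=2$ by Deligne--Mostow theory, and identifies $\Gamma^2_{\rm eis}$ with a non-arithmetic group of \cite{ACT06}. It then constructs a totally geodesic immersion into the $n$-dimensional orbifold and applies a theorem of Bergeron and Clozel. We replace all of this by Section \ref{sec:folding}, where a Galois conjugate of the lattice is shown to be the holonomy of a folding map.

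That section builds on known ideas. Testing arithmeticity on Galois conjugates is classical \cite[Section 12]{DM86}. It was done for $n=4$ with explicit matrices over $\ZZ[\sqrt3]$ in \cite{ACT10}. Mila \cite{Mil19} proves non-arithmeticity of glued manifolds from the field of definition of the gluing map. Folding is used to shorten geodesics on surfaces in \cite{GKW15}. Equivariant contractions to Galois conjugates occur, in holomorphic form, as modular embeddings \cite{SW00}.

We use no result of \cite{GF23}. Like that paper, we rely on the basic finiteness theorems for arithmetic groups and on the uniformization of complete hyperbolic orbifolds. We also use Borel's density theorem and the density of closed geodesics. Each is stated where it is needed.

\section{Hermitian lattices and anti-unitary involutions}

This section collects the arithmetic input. From now on we fix $\mr L$ and write $M=M(\mr L)$.

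\subsection{Orthogonality of the mirrors}

\begin{lemma}\label{lem:orthogonal}
If two distinct mirrors $H_r$ and $H_t$ meet, then $h(r,t)=0$.
\end{lemma}

\begin{proof}
The vectors $r$ and $t$ span a plane over $K$. This plane is positive definite at the given place, being orthogonal to a negative line, and at the other places by hypothesis. By the Cauchy--Schwarz inequality, all conjugates of the algebraic integer $h(r,t)$ have absolute value less than $1$. Its norm is therefore zero.
\end{proof}

\subsection{Sheets and their stabilizers}

Let $\Aut(\Lambda)'$ be the group of unitary and anti-unitary bijections of $\Lambda$. Since $h$ is definite at all places but one, $L'=\Aut(\Lambda)'/\mu_K$ acts properly discontinuously on $X$. The action is faithful, because a unitary scalar in $\OO_K$ is a root of unity by Kronecker's theorem.

Every anti-holomorphic involution in $L'$ belongs to $P\mr A$. Indeed, it fixes the midpoint between any point and its image. So a representative $a$ satisfies $av=cv$ for a negative vector $v$. Then $|c|=1$, and the scalar $a^2$ equals $c\bar c=1$.

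If $a$ represents $\alpha\in P\mr A$, then $V=V^a\otimes_\RR\CC$, and $X_\alpha$ is the space of negative lines in $V^a$. Complexifying linear maps gives the following fact.
\begin{quote}
$(\ast)$\quad An isometry between two sheets extends to an element of $\PU(V)$. An element of $\PU(V)$ is determined by its restriction to any non-empty open subset of a sheet.
\end{quote}
Thus $\Isom(X_\alpha)\cong\PO(n,1)$ is the centralizer of $\alpha$ in $\PU(V)$, and $L_\alpha$ is the centralizer of $\alpha$ in $L$.

\begin{proposition}\label{prop:finite}
The set $C\mr A$ is finite. If $a$ represents $\alpha\in P\mr A$, then $L_\alpha$ is an arithmetic lattice in $\Isom(X_\alpha)$, unless $n=1$ and $h$ is isotropic on $\Lambda^a$. In the latter case $L_\alpha$ is finite.
\end{proposition}

\begin{proof}
The group of integer points of a linear algebraic $\QQ$-group has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR94}. Apply this to $\Aut(\Lambda)'$, which contains $\Aut(\Lambda)$ with index at most two. It follows that $C\mr A$ is finite.

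On $(\Lambda\otimes\QQ)^a$, the form $h$ is a quadratic form over $F$. It has signature $(n,1)$ at one place and is definite at the others. The centralizer of $a$ in $\Aut(\Lambda)$ is the stabilizer of $\Lambda$ in the orthogonal group of this form, hence an arithmetic subgroup. An arithmetic subgroup is a lattice if the identity component of the ambient group has no non-trivial rational character \cite{BH62}. This holds here unless the form is binary and isotropic. So outside that case, the discrete group $L_\alpha$ contains an arithmetic lattice, necessarily with finite index.

In the remaining case $F=\QQ$, so $\OO_K^\ast$ is finite. A subgroup of index at most two in $L_\alpha$ fixes both ends of the geodesic $X_\alpha$. These are $K$-rational lines, on which representatives in $\Aut(\Lambda)$ act by units. Hence $L_\alpha$ is finite.
\end{proof}

\section{Hyperbolic orbifold structure of the attachment}\label{sec:orbifold}

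In this section we prove Theorem \ref{thm:uniformization}. We write $[x,\alpha]\in M$ for the class of $(x,\alpha)$, and $P\colon M\to L\bs X$ for the map $[x,\alpha]\mapsto Lx$.

\subsection{Local coordinates}

Fix $\alpha\in P\mr A$ and $x\in X_\alpha$. Choose an open ball $B\subset X$ with centre $x$ and radius $\varepsilon$, such that every $g\in L'$ with $gB\cap B\neq\emptyset$ fixes $x$. Then each mirror or sheet that meets $B$ contains $x$. Put $B_\beta=B\cap X_\beta$.

By Lemma \ref{lem:orthogonal}, the normal lines of the mirrors through $x$ are mutually orthogonal. They are permuted by $\alpha$. Using an adapted orthonormal basis of $V$, we may therefore identify $X$ with the unit ball in $\CC^n$ so that $x=0$, the mirrors through $x$ are $\{z_j=0\}$ for $1\leq j\leq k$, and
\[
\alpha(z)_j=\bar z_{j^\ast}.
\]
Here $j\mapsto j^\ast$ is an involution of $\{1,\dots,n\}$ that fixes all $j>k$. Holomorphic isometries fixing $x$ become unitary matrices. The group $G=G(x)$ becomes the diagonal group $\mu_K^k\times\{1\}^{n-k}$, and
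\begin{equation}\label{eq:stabilizer}
G(z)=\Stab_G(z)\qquad\text{for all }z\in B.
\end{equation}

The set $R=\{j\leq k\mid j^\ast=j\}$ indexes the mirrors through $x$ that $\alpha$ preserves. The coordinates $z_j$ with $j\in R$ are real on $X_\alpha$. Put $\xi=e^{\pi i/m}$. For $S\subset R$, define two maps.
\begin{itemize}
\item The \emph{bend} $\psi_S\colon X\to X$ multiplies $z_j$ by $\xi$ for each $j\in S$.
\item The \emph{fold} $\kappa_S\colon X_\alpha\to X_\alpha$ replaces $z_j$ by $-|z_j|$ for $j\in S$, and by $|z_j|$ for $j\in R-S$.
\end{itemize}
The orthants $\kappa_S(B_\alpha)$ are closed and convex in $B_\alpha$, and they cover it. On $X_\alpha$ the standard hermitian product is real, and
\begin{equation}\label{eq:distance}
\cosh d(z,w)=\frac{1-\langle z,w\rangle}{\sqrt{(1-\|z\|^2)(1-\|w\|^2)}} .
\end{equation}
A fold preserves norms and does not decrease inner products, so it is $1$-Lipschitz.

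\begin{lemma}\label{lem:root}
Let $\delta=\diag(\delta_j)\in G$ be such that $\delta\alpha$ is an involution. Then $\delta\alpha=c\alpha c^{-1}$ for some $S\subset R$ and $c=\diag(c_j)\in G\psi_S$, with $c_j=1$ whenever $\delta_j=1$.
\end{lemma}

\begin{proof}
The hypothesis says that $\delta_j=\delta_{j^\ast}$. For a diagonal unitary matrix $c$, we have $c\alpha c^{-1}=\diag(c_jc_{j^\ast})\,\alpha$. If $j<j^\ast$, take $c_j=\delta_j$ and $c_{j^\ast}=1$. If $j=j^\ast$, take for $c_j$ a square root of $\delta_j$, choosing $1$ when $\delta_j=1$.
\end{proof}

\subsection{The charts}

Let $A\subset P\mr A$ be the set of involutions in the coset $G\alpha$. It contains $\psi_S\alpha\psi_S^{-1}=\psi_S^2\alpha$ for every $S\subset R$.

\begin{proposition}\label{prop:chart}
The formula
\[
f(z)=[\psi_Sz,\ \psi_S\alpha\psi_S^{-1}]\qquad\text{for }z\in\kappa_S(B_\alpha)
\]
defines a continuous map $f\colon B_\alpha\to M$ with the following properties.
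\begin{enumerate}
\item Each representative of a point of $f(B_\alpha)$ is an $L$-translate of a pair $(z,\beta)$ with $\beta\in A$ and $z\in B_\beta$.
\item For $\beta\in A$, the natural map $B_\beta\to M$ factors as $f\circ p_\beta$, where $p_\beta\colon B_\beta\to B_\alpha$ is $1$-Lipschitz and preserves the distance to $x$.
\item There is a finite group $W$ of isometries of $B_\alpha$ fixing $x$, such that $f$ induces a homeomorphism from $W\bs B_\alpha$ onto an open subset of $M$.
\end{enumerate}
\end{proposition}

We call $f$ the \emph{chart} at $(x,\alpha)$.

\begin{proof}
Let $N\supset G$ be the finite group of those $g\in L$ that fix $x$ and normalize the coset $G\alpha$. For $\beta,\beta'\in A$, $z\in B_\beta$ and $z'\in B_{\beta'}$, we claim that
\begin{equation}\label{eq:identify}
[z,\beta]=[z',\beta']\iff z'\in Nz .
\end{equation}
The left side means that $gz=z'$ and $g\beta g^{-1}\in G(z')\beta'$ for some $g\in L$. Such a $g$ fixes $x$, so it normalizes $G$. It conjugates one element of $G\alpha$ into $G\alpha$, so $g\in N$. Conversely, if $g\in N$ and $gz=z'$, then $g\beta g^{-1}\beta'$ lies in $G$ and fixes $z'$. By \eqref{eq:stabilizer} it lies in $G(z')$. This proves \eqref{eq:identify}.

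If $z$ lies in the orthants of both $S$ and $T$, then $\psi_Sz=\psi_Tz$. So $f$ is well defined by \eqref{eq:identify}. It is continuous because it is continuous on each orthant.

\medskip
1. If $z\in B$, $\beta\in A$ and $(z,\beta')\sim(z,\beta)$, then $\beta'\in G(z)\beta\subset G\alpha$, so $\beta'\in A$.

\medskip
2. By Lemma \ref{lem:root}, we can write $\beta=c\alpha c^{-1}$ with $c\in G\psi_S$. Put $p_\beta=\kappa_S\circ c^{-1}$. Since $-1\in\mu_K$, a fold moves each point within its $G$-orbit. Hence $\psi_S\,p_\beta(z)\in Gz$, and $f(p_\beta(z))=[z,\beta]$ by \eqref{eq:identify}.

\medskip
3. Define a surjection $q\colon\CC^n\to\CC^n$ by replacing $z_j$ by $z_j^m/|z_j|^{m-1}$ for each $j\in R$ with $z_j\neq 0$. The map $q$ commutes with $\alpha$, and each of its fibres lies in a $G$-orbit. As $m$ is even and $\xi^m=-1$, it undoes the bending:
\[
q(\psi_Sz)=z\qquad\text{for }z\in\kappa_S(B_\alpha).
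\]
An element $g\in N$ permutes the mirrors indexed by $R$, since these are the mirrors through $x$ preserved by $G\alpha$. So $g$ is block diagonal, with a monomial block on $\CC^R$. Raising the entries of that block to the $m$-th power gives a unitary matrix $\hat g$ with $q\circ g=\hat g\circ q$. The matrices $\hat g$ form a finite group $\hat N$. By \eqref{eq:identify}, for $z,w\in B_\alpha$ we have
\[
f(z)=f(w)\iff w\in\hat Nz .
\]

Let $W$ be the centralizer of $\alpha$ in $\hat N$. It acts on $B_\alpha$, faithfully by $(\ast)$. We claim that $w=\hat gz$ with $z,w\in B_\alpha$ implies $w\in Wz$. Write $g\alpha g^{-1}=\delta\alpha$ with $\delta\in G$. Then $\hat g\alpha\hat g^{-1}=\hat\delta\alpha$ is an involution that fixes $w$, so $\hat\delta w=w$. Moreover, $\hat\delta\in G$ and $\hat\delta_j=1$ for $j\in R$. Lemma \ref{lem:root} therefore gives an element $c=\hat c\in G$ with $c\alpha c^{-1}=\hat\delta\alpha$ and $cw=w$. Now $c^{-1}\hat g$ lies in $W$ and maps $z$ to $w$, as claimed.

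Thus $f$ induces a continuous injection $W\bs B_\alpha\to M$. Let $U\subset B_\alpha$ be open and $W$-invariant. By items 1 and 2, the preimage of $f(U)$ in $\coprod_\beta X_\beta$ is the union of the $L$-translates of the open sets $p_\beta^{-1}(U)$ with $\beta\in A$. So $f(U)$ is open.
\end{proof}

\subsection{Uniformizing the attachment}

A \emph{chain} is a finite sequence of geodesic segments in sheets, whose images concatenate to a path in $M$. Let $d_M(y,y')\in[0,\infty]$ be the infimum of the total lengths of the chains from $y$ to $y'$.

\begin{lemma}\label{lem:metric}
On each connected component of $M$, the function $d_M$ is a complete length metric that induces the topology. For each chart $f$, the map $W\bs B_\alpha\to M$ is isometric on the ball of radius $\varepsilon/3$ around $x$.
\end{lemma}

\begin{proof}
Cutting a segment of $B_\alpha$ along the orthants and bending the pieces gives a chain. Hence $d_M(f(z),f(w))\leq d(z,Ww)$.

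Conversely, a chain of length $l<\varepsilon-d(x,z)$ that starts at $f(z)$ ends at a point $f(w)$ with $d(z,Ww)\leq l$. By induction it suffices to check this for one segment. By Proposition \ref{prop:chart}, we may translate the segment so that it starts at a point $z'\in B_\beta$, with $\beta\in A$ and $p_\beta(z')\in Wz$. As $d(x,z')=d(x,z)$, the segment stays in $B_\beta$. We take for $w$ the image of its endpoint under $p_\beta$.

These two estimates prove the last assertion. They also show that the $d_M$-balls of radius less than $\varepsilon$ around $f(x)$ are the images of the corresponding balls around $x$. So $d_M$ separates points and induces the topology. The sets of points at finite mutual distance are open and path-connected, so they are the components. On each of them $d_M$ is a length metric by construction.

Finally, $P$ is $1$-Lipschitz and $L\bs X$ is complete. So a Cauchy sequence in $M$ can be written as $[z_i,\beta_i]$, with $z_i$ converging to some $z\in X$. For large $i$, the involution $\beta_i$ lies in the finite group $\Stab_{L'}(z)$. Along a subsequence $\beta_i=\beta$ is constant, and the sequence converges to $[z,\beta]$.
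\end{proof}

\begin{remark}
In \cite[Section 5.2]{GF23} the metric is defined with arbitrary paths in $(\coprod X_\beta)/\!\sim$, measured in $X$. This gives the same metric, and hence the same orbifold. Indeed, such a path lies locally in finitely many closed convex sheets. It can be shortened to a chain by repeatedly going straight to its last point in the current sheet.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:uniformization}]
Suppose that a length space is locally isometric to quotients of balls in $\RR H^n$ by finite isometry groups. Then it is a hyperbolic orbifold, with the quotient maps as an atlas \cite[Section 2.1]{Lan20}. If it is connected and complete, then it is isomorphic to $\Gamma\bs\RR H^n$ for a discrete group $\Gamma$ \cite[Proposition 13.3.2]{Thu80}. By Lemma \ref{lem:metric}, this applies to each component of $M$. There are countably many sheets, so $M$ is second countable. This gives the orbifold structure, which depends only on $d_M$, and proves item 2.

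The relation $\sim$ is trivial away from $\mr H$, so the map in item 1 is injective. If $x\notin\mr H$, then $G$ is trivial, $W=\Stab_{L_\alpha}(x)$ and $f(z)=[z,\alpha]$. Thus $f$ is also a chart of $L_\alpha\bs(X_\alpha-\mr H)$, and the map is an open immersion of orbifolds. In an arbitrary chart, the complement of its image is $B_\alpha\cap\mr H$. This is a finite union of proper geodesic subspaces, so it has measure zero. Item 1 and the volume formula follow. The rest of item 3 is Proposition \ref{prop:finite}.
\end{proof}

\section{Galois conjugation and non-arithmeticity}\label{sec:folding}

In this section we prove Theorem \ref{thm:nonarithmetic}, so let $n\geq2$. Fix $\alpha\in P\mr A$ and $x\in X_\alpha$. Use $X_\alpha$ as the model of $\RR H^n$ in Theorem \ref{thm:uniformization}. This gives a lattice $\Gamma=\Gamma(\mr L,\alpha)\subset\Isom(X_\alpha)\subset\PU(V)$ and a quotient map
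\[
\pi\colon X_\alpha\longrightarrow\Gamma\bs X_\alpha\subset M .
\]
We may assume that $\pi$ agrees near $x$ with the chart at $(x,\alpha)$.

\subsection{The folding map}

The root of unity $\xi$ has order $2m$, so $\xi\notin K$ while $\xi^2\in K$. Choose a field automorphism $\theta$ of $\CC$ that fixes $K$ pointwise and sends $\xi$ to $-\xi$. On $K(\xi)$ it commutes with complex conjugation.

Let $\Delta\subset\PU(V)$ be the image of the group of unitary maps whose matrices in a basis of $\Lambda$ have entries in $K(\xi)$. Applying $\theta$ to the entries gives an automorphism $g\mapsto g^\theta$ of $\Delta$. It fixes $L$ pointwise. It commutes with conjugation by $\alpha$, so it preserves $\Delta\cap\Isom(X_\alpha)$.

In any chart, $\psi_S$ is a product of maps $v\mapsto v-(1-\xi)h(v,r)r$ with $r\in\Lambda$. So $\psi_S\in\Delta$, and $\psi_S^\theta$ multiplies the coordinates indexed by $S$ by $-\xi$. This gives the key identity
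\begin{equation}\label{eq:key}
(\psi_S^\theta)^{-1}\psi_S\,z=\kappa_\emptyset(z)\qquad\text{for all }z\text{ in the orthant of }S .
\end{equation}

\begin{proposition}\label{prop:fold}
We have $\Gamma\subset\Delta$. There is a $1$-Lipschitz map $J\colon X_\alpha\to X$ that equals $\kappa_\emptyset$ near $x$ and satisfies $J(\gamma u)=\gamma^\theta J(u)$ for all $\gamma\in\Gamma$ and $u\in X_\alpha$.
\end{proposition}

\begin{proof}
Call $b\in\PU(V)$ a \emph{lift at} $u\in X_\alpha$ if $P(\pi(v))=Lbv$ for all $v\in X_\alpha$ near $u$. Any two lifts $b,b'$ at $u$ satisfy $b'\in Lb$. Indeed, the countably many closed sets $\{v\mid b'v=lbv\}$ with $l\in L$ cover a neighbourhood of $u$. One of them has an interior point by Baire's theorem, and $(\ast)$ applies.

By $(\ast)$, we can cover $X_\alpha$ by open balls $D$ on which $\pi=f\circ g$, for a chart $f$ and an element $g\in\PU(V)$ depending on $D$. For one ball around $x$ we take the chart at $(x,\alpha)$ and $g=1$. Let $D'\subset D$ be the dense open set of points $u$ such that $gu$ is interior to an orthant of $f$. If this is the orthant of $S$, then $\psi_Sg$ is a lift at $u$. Since $L$ and the bends lie in $\Delta$, overlapping balls have the same coset $\Delta g$. As $X_\alpha$ is connected, every $g$ lies in $\Delta$. Hence so does every lift at a point of $\Omega=\bigcup D'$.

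For $u\in\Omega$, choose a lift $b$ at $u$ and put
\[
J(u)=(b^\theta)^{-1}b\,u .
\]
This is independent of $b$, because $\theta$ fixes $L$. On $D'$, equation \eqref{eq:key} gives $J(u)=(g^\theta)^{-1}\kappa_\emptyset(gu)$, where $\kappa_\emptyset$ is the fold belonging to $f$. The right side is $1$-Lipschitz on all of $D$. So $J$ extends to a map on $X_\alpha$ that is locally $1$-Lipschitz, hence $1$-Lipschitz, and $J=\kappa_\emptyset$ near $x$.

Let $\gamma\in\Gamma$ and $u\in\Omega\cap\gamma^{-1}\Omega$. If $b$ is a lift at $u$, then $b\gamma^{-1}$ is a lift at $\gamma u$. Therefore $\gamma\in\Delta$ and $J(\gamma u)=\gamma^\theta(b^\theta)^{-1}bu=\gamma^\theta J(u)$. By density this holds for all $u\in X_\alpha$.
\end{proof}

\subsection{Galois conjugates of arithmetic lattices}

Recall the definition of arithmeticity \cite[Section 6.1]{Zim84}. The lattice $\Gamma$ is \emph{arithmetic} if there are a semisimple $\QQ$-group $\mathbf G$ and a continuous surjective homomorphism $\rho\colon\mathbf G(\RR)^\circ\to\Isom(X_\alpha)^\circ$ with compact kernel, such that $\rho(\mathbf G(\ZZ)\cap\mathbf G(\RR)^\circ)$ is commensurable with $\Gamma$. For $\gamma\in\Isom(X_\alpha)$, let $\ell(\gamma)=\inf_{u\in X_\alpha}d(u,\gamma u)$ be the translation length.

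\begin{lemma}\label{lem:arithmetic}
If $\Gamma$ is arithmetic, then $\ell(\gamma^\theta)\geq\ell(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We use Borel's density theorem \cite{Bor60} in the following form. In a finite-dimensional representation of $\mathrm{SO}(n,1)^\circ$, every subspace invariant under a lattice is invariant under the whole group.

Let $\mf s\subset\operatorname{End}(V)$ be the complexified Lie algebra of $\Isom(X_\alpha)$. If $a$ represents $\alpha$, then $\mf s$ is the orthogonal Lie algebra of the bilinear form $h(v,aw)$, so it is defined over $K$. In a $K$-basis we have $\Ad(\gamma^\theta)=\Ad(\gamma)^\theta$. The eigenvalues of any $\gamma\in\Isom(X_\alpha)$ on $V$ have absolute values $e^{\ell(\gamma)},e^{-\ell(\gamma)},1,\dots,1$. As $n\geq2$, its spectral radius on $\mf s\cong\bigwedge^2V$ is $e^{\ell(\gamma)}$.

Put $\Gamma_1=\mathbf G(\ZZ)\cap\rho^{-1}(\Gamma)$. As a representation of $\Gamma_1$, the Lie algebra of $\mathbf G(\CC)$ is $\mf s\oplus\mf k$. Here $\mf k$ comes from the compact kernel, so $\Gamma_1$ acts on it by bounded matrices. The sum is defined over $\QQ$, hence isomorphic to its twist by $\theta$. We obtain an injection of $\Gamma_1$-modules
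\[
\mf s^\theta\longrightarrow\mf s\oplus\mf k ,
\]
where $\mf s^\theta$ denotes $\mf s$ with $\gamma\in\rho(\Gamma_1)$ acting by $\Ad(\gamma^\theta)$. Let $\mf a\subset\mf s$ be the image of the first component.

Suppose that $\mf a=0$. Then $\rho(\Gamma_1)^\theta$ is bounded in $\Isom(X_\alpha)$. So it fixes a point of $X_\alpha$, which is a line in $V$. Applying $\theta^{-1}$, we find that the lattice $\rho(\Gamma_1)$ preserves a line in $V$. This contradicts Borel's theorem, since $V$ is irreducible.

So $\mf a\neq0$, and $\mf a$ is an ideal by Borel's theorem. The real Lie algebra $\mf{so}(n,1)$ is simple, hence $\mf a+\bar{\mf a}=\mf s$. Thus each $\gamma\in\rho(\Gamma_1)$ has spectral radius $e^{\ell(\gamma)}$ on $\mf a$. Since $\mf a$ is a quotient of $\mf s^\theta$, we get $\ell(\gamma)\leq\ell(\gamma^\theta)$. Every element of $\Gamma$ has a positive power in $\rho(\Gamma_1)$, and the lemma follows.
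\end{proof}

\subsection{Proof of Theorem \ref{thm:nonarithmetic}}

\begin{proof}
Suppose that $\alpha$ preserves a mirror $H$. Since $H$ is convex, $\alpha$ fixes a point of $H$, which we take as $x$. Then $H=\{z_j=0\}$ for some $j\in R$.

For a lattice in $\PO(n,1)$, the pairs of endpoints of axes of hyperbolic elements are dense among all pairs of points at infinity \cite[Section III.3]{Bal95}. Approximate in this way a geodesic of $X_\alpha$ that crosses $\{z_j=0\}$ transversally at $x$. We find a hyperbolic $\gamma\in\Gamma$ whose axis contains points $z,w$ with $z_j<0<w_j$, both in the neighbourhood of $x$ where $J=\kappa_\emptyset$. Folding strictly increases $\langle z,w\rangle$, so \eqref{eq:distance} gives $d(Jz,Jw)<d(z,w)$. Replace $\gamma$ by a positive or negative power so that $w$ lies between $z$ and $\gamma z$. Since $Jz\in X_\alpha$, Proposition \ref{prop:fold} yields
\begin{align*}
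\ell(\gamma^\theta)\leq d(Jz,J(\gamma z))&\leq d(Jz,Jw)+d(Jw,J(\gamma z))\\
&<d(z,w)+d(w,\gamma z)=\ell(\gamma).
\end{align*}
By Lemma \ref{lem:arithmetic}, the lattice $\Gamma$ is not arithmetic.

Conversely, suppose that $\alpha$ preserves no mirror, so that $R=\emptyset$ at every $x\in X_\alpha$. By Lemma \ref{lem:root}, each pair $(x,\beta)\sim(x,\alpha)$ is then a translate of $(x,\alpha)$ by an element of $G(x)\subset L$. So on the sheets conjugate to $X_\alpha$, the relation $\sim$ makes only identifications that $L$ already makes. The component is therefore $L_\alpha\bs X_\alpha$ with its quotient metric. It is arithmetic by Proposition \ref{prop:finite}.
\end{proof}

\begin{example}\label{ex:question}
Question 1.5 of \cite{GF23} asks whether $X_\alpha\cap\mr H\neq\emptyset$ already forces non-arithmeticity. It does not. Let $K$ be imaginary quadratic, $h=\diag(-2,1,1)$ and $\alpha(v)=(\bar v_0,\bar v_2,\bar v_1)$. The point $[1:0:0]$ lies in $X_\alpha\cap\mr H$. If $\alpha$ preserved a mirror $H_r$, then $|r_1|=|r_2|$, and $h(r,r)$ would be even. So $\Gamma(\mr L,\alpha)$ is arithmetic.
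\end{example}

\end{document}
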